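# An elementary proof of Stokman's orthogonality and norm theorem for BC-type polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Previous work and what is new

The main result of Stokman [S] gives orthogonality relations and norms for the multivariable Askey–Wilson (Koornwinder) polynomials. It has five forms: a complex contour measure (Theorem 2.6), a positive partially discrete measure (Theorem 5.7), and the $q$-Racah, little and big $q$-Jacobi cases (Theorems 4.3, 6.4, 7.5). We prove all five on their full parameter domains.

**Known proofs.** These have two layers.

The first is the norm formula. Koornwinder [K] proved orthogonality on the torus, and Gustafson [G] found the total mass. Van Diejen [vD] derived the norms from Pieri formulas, which rest on a duality proved in general by Sahi [Sa]. The shortest later proofs I know use affine Hecke algebras [S2, M], interpolation polynomials [R1], or difference operators together with multivariate integral operators [R2].

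The second is the passage to the other measures. In [S] this takes a multidimensional residue calculus (§3) and long estimates (§§8–9). Van de Bult and Rains [BR] obtain such measures as limits of elliptic integrals. The discrete families were first treated directly in [vDS, S1].

**What is new.** The theorems are Stokman's. The contribution here is a proof of both layers from scratch, by elementary analysis and linear algebra.

1. *Norms.* First-order difference operators show that the ratio of the true norm to the claimed one depends only on $t_0t_1t_2t_3$, and they remove a column from the partition. The limit $t_0t_1\to1$ then removes a variable. Since the norm is a minimum, this limit needs no information about the polynomials. No Pieri formula, duality, Hecke algebra, interpolation polynomial or integral operator is used.
2. *Residues.* We keep the torus fixed and check that the partially discrete measure is analytic in the parameters. This reduces to a one-variable partial fraction identity.
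3. *Limits.* The discrete masses are values of the original weight with its vanishing factors omitted. Theta quasi-periodicity then gives both their limit and a summable majorant.

Gustafson's integral and the $q$-Selberg integrals in [S] are not assumed. They come out as the cases $\lambda=0$.

**Borrowed ideas.** The treatment of $D$ below is Koornwinder's. The operators $S_J$ and their adjointness are Rains's [R1, R2]; in one variable, compare Kalnins–Miller [KM]. Lowering the rank at $t_0t_1=1$ is a known device for Selberg-type integrals, as in [IN]. Taking limits along geometric sequences follows [S]. All of these are proved where used. The attributions and comparisons are from memory.

## 2. The main theorem

Fix $0<q,t<1$ and write $t=q^\tau$. Put $(x)_m=\prod_{0\le j<m}(1-xq^j)$ for $m\le\infty$. Several arguments, or a sign $\pm$, indicate a product. Let $T$ be the unit circle and $d^\times z=\prod_j dz_j/(2\pi i z_j)$.

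Let $\mathcal A$ be the algebra of Laurent polynomials in $z_1,\dots,z_n$ invariant under the group $W$ of permutations and inversions. Its basis of orbit sums $m_\lambda$ is indexed by partitions $\lambda_1\ge\dots\ge\lambda_n\ge0$. Write $\mu\le\lambda$ if every partial sum of $\lambda-\mu$ is nonnegative. "L.t." means a linear combination of strictly lower $m_\mu$.

For $\mathbf t=(t_0,t_1,t_2,t_3)$ put $s=t_0t_1t_2t_3$ and
$$w(x)=\frac{(x^{\pm2})_\infty}{\prod_k(t_kx^{\pm1})_\infty},\qquad g(y)=\frac{(y^{\pm1})_\infty}{(ty^{\pm1})_\infty},\qquad G(x,y)=g(xy)g(x/y),$$
$$\Delta(z)=\prod_iw(z_i)\prod_{i<j}G(z_i,z_j).$$
With $T_j$ the shift $z_j\mapsto qz_j$, define
$$D=\sum_j\Big(\phi_j(z)(T_j-1)+\phi_j(z^{-1})(T_j^{-1}-1)\Big),$$
$$\phi_j=\frac{\prod_k(1-t_kz_j)}{(1-z_j^2)(1-qz_j^2)}\prod_{i\ne j}\frac{1-tz_jz_i^{\pm1}}{1-z_jz_i^{\pm1}},$$
$$E_\lambda=\sum_j\Big(q^{-1}st^{2n-j-1}(q^{\lambda_j}-1)+t^{j-1}(q^{-\lambda_j}-1)\Big).$$
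With $y_i=q^{\lambda_i}t^{n-i}$, the claimed norm is
$$N_\lambda=\frac{\Phi_\lambda(s)}{\prod_i\prod_{k<l}(t_kt_ly_i)_\infty},$$
$$\Phi_\lambda(s)=\prod_i\frac{(sy_i^2/q,\ sy_i^2)_\infty}{(qy_i,\ sy_i/q)_\infty}\prod_{i<j}\frac{(sy_iy_j/q,\ sy_iy_j,\ y_i/y_j,\ qy_i/y_j)_\infty}{(tsy_iy_j/q,\ sy_iy_j/t,\ ty_i/y_j,\ qy_i/(ty_j))_\infty}.$$

**Parameters.** We use three sets, each stable under $\mathbf t\mapsto u\mathbf t$ for $0\le u\le1$.

- $U$ consists of the $\mathbf t\in\mathbb C^4$ for which neither $s$ nor any $t_kt_l$ $(k<l)$ lies in $[1,\infty)$. It contains Stokman's domain $V$.
- $U_0$ consists of the $\mathbf t\in U$ whose entries of modulus $\ge1$ are real. There is then at most one such entry of each sign.
- $V_{AW}$ consists of the $\mathbf t$ whose nonreal entries occur in conjugate pairs and for which no $t_kt_l$ $(k<l)$ lies in $[1,\infty)$.

We have $V_{AW}\subset U_0$. Indeed, a nonreal entry has $|t_k|^2<1$, and if $s>0$ the entries split into two pairs with products in $(0,1)$.

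The function $N_\lambda$ is holomorphic and zero-free on $U$. Only the factors containing $s/q$ need comment. If $\lambda_i>0$, then $y_i/q\le1$. If $\lambda_i=0$, these factors cancel by telescoping over $j>i$.

**The contour functional.** A *$\mathbf t$-contour* is a rectifiable closed curve $C=\{r(\varphi)e^{i\varphi}\}$ enclosing all $t_k$, where $r>0$ is continuous and $r(-\varphi)=1/r(\varphi)$. Put
$$I_C(f)=\frac1{2^nn!}\int_{C^n}f\Delta\,d^\times z,$$
and write $I$ or $I_{\mathbf t}$ for this integral over $T^n$.

**The partially discrete functional.** Let $\mathbf t\in U_0$. A *$t_k$-string* is a possibly empty sequence
$$\omega_i=t_kt^{i-1}q^{\nu_i}\quad(1\le i\le l),$$
with integers $0\le\nu_1\le\dots\le\nu_l$ and all $|\omega_i|>1$. A *configuration* $\omega$ consists of one string for each $k$, with $\#\omega\le n$ points in total.

A star on a quotient of products of factors $1-x$ means that **all factors equal to zero are omitted**. Put $w_\omega(x)=w(x)\prod_{p\in\omega}G(p,x)$ and, with $m=n-\#\omega$,
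$$M(f)=\sum_\omega\frac{\Delta^*(\omega)}{2^mm!}\int_{T^m}f(\omega,z)\prod_iw_\omega(z_i)\prod_{i<j}G(z_i,z_j)\,d^\times z.\tag{1}$$

**Theorem 1.** *Let $L=I_C$ with $\mathbf t\in U$ and $C$ a $\mathbf t$-contour, or let $L=M$ with $\mathbf t\in U_0$. There is a unique basis $P_\lambda=m_\lambda+\text{l.t.}$ of $\mathcal A$ with $L(P_\lambda P_\mu)=0$ for $\lambda\ne\mu$. It satisfies*
$$DP_\lambda=E_\lambda P_\lambda,\qquad L(P_\lambda^2)=N_\lambda.$$
*The functional $I_C$ is independent of $C$. For $\mathbf t\in V_{AW}$, the measure $M$ is positive and the $P_\lambda$ are real.*

Stokman's bilinear forms are $2^nn!\,L(f_1f_2)$; his discrete weights are identified after (3) below. Thus Theorem 1 contains Theorems 2.6 and 5.7 of [S].

## 3. Analyticity along rays

Let the $t_k$-string of $\omega$ be $\omega_1,\dots,\omega_l$. Put $\omega_0=t_k/t$, $\nu_0=0$, and
$$\hat t_k=t\omega_l,\qquad \chi_k(x)=\prod_{i=1}^l\frac{(x/\omega_i)_\infty}{(tx/\omega_i)_\infty\,(t\omega_{i-1}x)_{\nu_i-\nu_{i-1}}}.$$
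No factor of $\chi_k$ vanishes on $T$. Since $\omega_i=t\omega_{i-1}q^{\nu_i-\nu_{i-1}}$, cancelling identical factors gives
$$w_\omega(x)=\psi(x)\psi(1/x),\qquad \psi(x)=(x^2)_\infty\prod_k\frac{\chi_k(x)}{(\hat t_kx)_\infty}.\tag{2}$$
The points that can be appended to the $t_k$-string are the $p=\hat t_kq^j$ with $j\ge0$ and $|p|>1$. For these, (2) gives
$$\frac{\Delta^*(\omega,p)}{\Delta^*(\omega)}=w_\omega^*(p)=\frac{(p^{-2})_\infty\,\chi_k(p^{\pm1})}{(q)_\infty\,(\hat t_kp^{\pm1})_j}\prod_{k'\ne k}\frac{\chi_{k'}(p^{\pm1})}{(\hat t_{k'}p^{\pm1})_\infty}.\tag{3}$$

For a single string, the product of (3) over its points is Stokman's $\Delta^{(d)}$: the factors $\chi_k$ give his $\delta_d$, and the rest give his $w_d$. His $\delta_c$ is a product of $G$'s. So $2^nn!\,M$ is exactly his measure.

**Lemma 2.** *For $\mathbf t\in U_0$, the function $w_\omega$ has no pole on $T$, and no factor on the right of (3) vanishes. For $\mathbf t\in V_{AW}$, the measure $M$ is positive, and $M(f^2)>0$ for real $f\ne0$.*

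*Proof.* The product $(\hat t_kx)_\infty$ can vanish on $T$ only if $|t_k|\ge1$, and then only at $x=\operatorname{sign}t_k$. These zeros are simple and distinct, so $1-x^2$ cancels them.

In (3), the finite products belonging to $k$ consist of pairs $(1-cp)(1-c/p)$ with both factors negative. The infinite products belonging to $k$ have arguments in $(0,1)$. If $|t_{k'}|\ge1$, all arguments belonging to $k'$ are negative. If $|t_{k'}|<1$, its contribution is $1/(t_{k'}p^{\pm1})_\infty$, whose arguments avoid $[1,\infty)$. So no factor vanishes.

On $V_{AW}$ this description shows that (3) is positive. Also $w_\omega=|\psi|^2$ on $T$, $G\ge0$ on $T^2$, and each $m_\lambda$ is real on the support of $M$. The term $\omega=\emptyset$ gives strict positivity. ∎

**Lemma 3.** *In either case of Theorem 1, let $L_u$ be the functional with parameters $u\mathbf t$. For each $f\in\mathcal A$, the function $L_u(f)$ is real-analytic on $0\le u\le1$ and equals $I_{u\mathbf t}(f)$ for small $u$.*

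*Proof for $I_C$.* If $x,y\in C$ and $xy$ or $x/y$ is positive, then that number is $1$. So $G$ has no pole on $C^2$. The points $ut_kq^j$ stay inside $C$, and their inverses stay outside. This gives analyticity.

For small $u$, the same holds for all the curves $C_v$ with radial function $r^v$, $0\le v\le1$. Cauchy's theorem, applied to one variable at a time, shows that the integral over $C_v^n$ is locally constant in $v$. Finally, $C_0=T$.

*Proof for $M$.* For small $u$ only $\omega=\emptyset$ occurs. Now fix $u_0\in[0,1]$ and let $u$ be near $u_0$, with all string points moving with $u$.

For a configuration $\omega$ at $u_0$, let $Q$ be the set of points $p=\hat t_kq^j$ $(j\ge0)$ that lie on $T$ when $u=u_0$. At most one is near $1$, at most one is near $-1$, and there are no others. Moduli strictly decrease along strings. Hence every configuration at $u$ is uniquely $\omega\cup S$, with $\omega$ a configuration at $u_0$ and
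$$S\subset Q_+=\{p\in Q:|p|>1\}.$$
It suffices to show that, for fixed $\omega$, the sum over $S$ is analytic.

Write $w_\omega=B\tilde w$, and define a one-variable functional $\ell$, by
$$B(x)=\frac{(1-x^2)(1-x^{-2})}{\prod_{p\in Q}(1-px)(1-p/x)},\qquad \ell(F)=\frac12\int_TBF\,d^\times x+\sum_{p\in Q_+}B^*(p)F(p).$$
By (2), no factor of $\tilde w$ vanishes near $T$. Apply $\ell$ in each of the $m=n-\#\omega$ variables of
$$F(z)=f(\omega,z)\prod_i\tilde w(z_i)\prod_{i<j}G(z_i,z_j).$$
Since $G(p,p)=0$, no point is used twice. A set $S$ can be assigned to the variables in $m!/(m-\#S)!$ ways. So the sum over $S$ in (1) equals
$$\Delta^*(\omega)\,\ell^{\otimes m}(F)/m!.$$

The factor $\Delta^*(\omega)$ is analytic in $u$ by (3) and Lemma 2. The function $F$ is invariant under inversions. It is holomorphic for $u$ near $u_0$ and all $z_i$ near a fixed annulus $\varrho^{-1}\le|x|\le\varrho$, with $\varrho>1$. It remains to express $\ell$, on such functions, as an integral over $|x|=\varrho$ with a kernel analytic in $u$.

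For $Q=\emptyset$ this is Cauchy's theorem. For $Q=\{p\}$ we have
$$B(x)=\beta(x)+\beta(1/x),\qquad \beta(x)=\frac{1-x^{-2}}{1-p/x}.$$
Thus $\frac12\int_TBF\,d^\times x=\int_T\beta F\,d^\times x$. For $|p|>1$, the residue of $\beta(x)/x$ at $p$ is $1-p^{-2}=B^*(p)$. For $p=\pm1$ there is no pole at $p$. So in every case
$$\ell(F)=\int_{|x|=\varrho}\beta F\,d^\times x.$$
The case $Q=\{p,p'\}$ follows by linearity from
$$B_{\{p,p'\}}=\frac{pB_{\{p\}}-p'B_{\{p'\}}}{(p-p')(1-pp')}.\qquad∎$$

## 4. The theorem near $\mathbf t=0$

Define $P_\lambda=m_\lambda+\text{l.t.}$ by requiring $M(P_\lambda m_\mu)=0$ for $\mu<\lambda$, and put $H_\lambda=M(P_\lambda^2)$. By Lemmas 2 and 3, these exist on $V_{AW}$ and are analytic along its rays. There,
$$H_\lambda=\min\{M(f^2): f=m_\lambda+\text{l.t.},\ f\text{ real}\}.\tag{4}$$
They are also holomorphic near $0\in\mathbb C^4$, where $M=I$, since the Gram determinants are nonzero at $0$. The neighbourhood may depend on $\lambda$.

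Let $J\subset\{0,1,2,3\}$ have even size. Put $e=|J|/2-1$ and $t_J=\prod_{k\in J}t_k$. Define $\mathbf t'$ by $t_k'=q^{1/2}t_k$ for $k\in J$, and $t_k'=q^{-1/2}t_k$ otherwise. With $z^\sigma=(z_i^{\sigma_i})_i$, set
$$S_{J,\mathbf t}f=\sum_{\sigma\in\{\pm1\}^n}A_J(z^\sigma)f(q^{1/2}z^\sigma),\qquad A_J(z)=\prod_i\frac{\prod_{k\in J}(1-t_kz_i)}{z_i^{e}(1-z_i^2)}\prod_{i<j}\frac{1-tz_iz_j}{1-z_iz_j}.$$
Write $\lambda+e$ for $(\lambda_1+e,\dots,\lambda_n+e)$.

**Lemma 4.** *(a) If $f=m_\lambda+\text{l.t.}$, then $Df=E_\lambda m_\lambda+\text{l.t.}$ If also $\lambda+e$ is a partition, then*
$$S_{J,\mathbf t}f=q^{-|\lambda|/2}\prod_i(1-t_Jy_i)\;m_{\lambda+e}+\text{l.t.}$$
*(b) If all $|t_k|<q^{1/2}$, then*
$$I(f_2Df_1)=I(f_1Df_2),\qquad I_{\mathbf t}(f_2\,S_{J,\mathbf t}f_1)=q^{ne/2}I_{\mathbf t'}(f_1\,S_{J^c,\mathbf t'}f_2).$$

*Proof.* (a) Both $Df$ and $S_Jf$ are $W$-invariant, and $(T_j-1)f$ is divisible by $1-qz_j^2$. So multiplying either by the Weyl denominator
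$$\prod_i(z_i-z_i^{-1})\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})$$
gives an alternating Laurent polynomial. Such a polynomial is divisible by the Weyl denominator, so $Df,S_Jf\in\mathcal A$.

Now expand in power series in $z_2/z_1,\dots,z_n/z_{n-1},1/z_n$. Nonconstant monomials in these variables lower exponents in our order. The constant terms of $\phi_j(z)$ and $\phi_j(z^{-1})$ are $q^{-1}st^{2n-j-1}$ and $t^{j-1}$, which gives $E_\lambda$.

The $\sigma$-term of $S_Jf$ is $z^{\lambda+e}$ times a power series. The constant term of that series is a product over $i$, with factor $q^{-\lambda_i/2}$ if $\sigma_i=-1$ and $-t_Jt^{n-i}q^{\lambda_i/2}$ if $\sigma_i=1$. Summing over $\sigma$ gives the claim.

(b) The factors of $\Delta\phi_j$ that involve $z_j$ are
$$\frac{(q^2z_j^2,\ z_j^{-2})_\infty}{\prod_k(qt_kz_j,\ t_k/z_j)_\infty}\prod_{i\ne j}\frac{(qz_jz_i^{\pm1},\ z_i^{\pm1}/z_j)_\infty}{(qtz_jz_i^{\pm1},\ tz_i^{\pm1}/z_j)_\infty}.$$
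With the other variables on $T$, this is holomorphic for $1\le|z_j|\le1/q$ and invariant under $z_j\mapsto1/(qz_j)$. So $\int\Delta\phi_jf_2\,T_jf_1\,d^\times z$ is symmetric in $f_1,f_2$. Inverting $z$ handles the terms with $T_j^{-1}$, and the first identity follows.

In the second identity, all $2^n$ terms on the left contribute equally, giving
$$\frac1{n!}\int_{T^n}\Delta A_J\,f_1(q^{1/2}z)f_2(z)\,d^\times z.$$
Here $\Delta A_J$ equals
$$\prod_i\frac{z_i^{-e}\,(qz_i^2,\ z_i^{-2})_\infty}{\prod_k(q^{1/2}t_k'z_i,\ t_k/z_i)_\infty}\prod_{i<j}\frac{(qz_iz_j,\ 1/(z_iz_j))_\infty}{(qtz_iz_j,\ t/(z_iz_j))_\infty}\,g(z_i/z_j).$$
We can increase the common radius of the $z_i$ from $1$ to $q^{-1/2}$ without meeting a pole. The substitution $z_i\mapsto q^{-1/2}/z_i$ then returns us to $T^n$. It exchanges $(\mathbf t,e,f_1)$ with $(\mathbf t',-e,f_2)$ and produces the factor $q^{ne/2}$. ∎

**Proposition 5.** *Near $\mathbf t=0$, we have $DP_\lambda=E_\lambda P_\lambda$ and $I(P_\lambda P_\mu)=\delta_{\lambda\mu}N_\lambda$.*

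*Proof.* **Step 1: orthogonality.** Take real $t_k$ with $|t_k|<q^{1/2}$. By Lemma 4, $(D-E_\lambda)P_\lambda$ lies in the span of the $m_\mu$ with $\mu<\lambda$ and is orthogonal to that span. So it is zero.

Hence $I(P_\lambda P_\mu)=0$ when $E_\lambda\ne E_\mu$. For $\lambda\ne\mu$, the difference $E_\lambda-E_\mu$ is a nonzero polynomial in $(\mathbf t,t)$, so continuity removes this restriction. Both identities extend holomorphically to complex $\mathbf t$ near $0$.

**Step 2: removing a column.** Apply Lemma 4 with $f_1=P_\lambda(\cdot;\mathbf t')$ and $f_2=P_{\lambda+e}(\cdot;\mathbf t)$. For $|J|=2$ and $|J|=4$ respectively, we get
$$H_\lambda(\mathbf t)\prod_i(1-t_Jy_i)=H_\lambda(\mathbf t')\prod_i(1-t_{J^c}y_i/q),\tag{5}$$
$$H_{\lambda+1}(\mathbf t)\prod_i(1-sy_i)=H_\lambda(q^{1/2}\mathbf t)\prod_i(1-qy_i).\tag{6}$$
The products $N_\lambda$ satisfy the same equations. In (5), only their factors $(t_Jy_i,t_{J^c}y_i)_\infty$ differ between the two sides. In (6), only $(qy_i,sy_i/q)_\infty$ differ.

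By (5), the holomorphic function $H_\lambda/N_\lambda$ is invariant under $\mathbf t\mapsto\mathbf t'$ for every pair $J$. So each monomial $\prod t_k^{a_k}$ in its Taylor series satisfies $\sum_{k\in J}a_k=\sum_{k\notin J}a_k$ for every pair $J$. This forces $a_0=a_1=a_2=a_3$. Therefore
$$H_\lambda=R_\lambda(s)N_\lambda\tag{7}$$
for a convergent power series $R_\lambda$. By (6), $R_{\lambda+1}(s)=R_\lambda(q^2s)$. It remains to prove $R_\lambda=1$ when $\lambda=(\mu,0)$.

**Step 3: removing a variable.** We use induction on $n$, the case $n=0$ being trivial. By continuation along rays, (7) holds on $V_{AW}$ whenever $|s|$ is small. Likewise, the induction hypothesis gives $H_\mu=N_\mu$ on all of $V_{AW}$ in rank $n-1$.

Fix $1<t_0<\min(1/q,1/t)$ and small real $t_2,t_3$, and let $t_1\uparrow1/t_0$. Put $\tilde{\mathbf t}=(tt_0,t/t_0,t_2,t_3)$. The only configurations are $\emptyset$ and $(t_0)$. From (2) and (3),
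$$w_{(t_0)}(x)=w(x;\tilde{\mathbf t})\,\frac{(x^{\pm1}/t_0)_\infty}{(t_1x^{\pm1})_\infty},\qquad (1-t_0t_1)w^*(t_0)\to c_0:=\frac1{(q,\,q,\,t_2t_0^{\pm1},\,t_3t_0^{\pm1})_\infty}.$$
Writing $\bar f(z)=f(t_0,z)$, we obtain
$$(1-t_0t_1)M(f^2)=(1-t_0t_1)I(f^2)+(c_0+o(1))\,I_{\tilde{\mathbf t}}(\bar f^{\,2}),\tag{8}$$
with $o(1)$ uniform in real $f$. The first term on the right is nonnegative and tends to $0$ for each fixed $f$.

The map $f\mapsto\bar f$ sends the affine space $m_\lambda+\text{l.t.}$ onto $m_\mu+\text{l.t.}$ To see this, note that $\bar m_\nu$ involves only partitions $\le(\nu_1,\dots,\nu_{n-1})$, and the latter is $<\mu$ when $\nu<\lambda$. Surjectivity follows from $\bar m_{(\nu',0)}=m_{\nu'}+\text{l.t.}$

Now minimize (8) using (4). Dropping the first term on the right gives a lower bound. A fixed lift of $P_\mu(\cdot;\tilde{\mathbf t})$ gives a matching upper bound. Hence
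$$(1-t_0t_1)H_\lambda(\mathbf t)\to c_0H_\mu(\tilde{\mathbf t})=c_0N_\mu(\tilde{\mathbf t}).$$

The product $(1-t_0t_1)N_\lambda(\mathbf t)$ has the same limit. In the limit, $s=t_2t_3$ and $\tilde s=t^2s$, while $y_n=1$ and $y_i=t\tilde y_i$ for $i<n$. The factor with $i=n$ gives $c_0$. For $i<n$, the numerator $(sy_i/q,sy_i,y_i,qy_i)_\infty$ of the pair $(i,n)$ cancels four denominators of the factor with index $i$. The denominator of that pair is
$$(\tilde s\tilde y_i/q,\ \tilde t_2\tilde t_3\tilde y_i,\ \tilde t_0\tilde t_1\tilde y_i,\ q\tilde y_i)_\infty,$$
which supplies their counterparts in rank $n-1$. All other factors already agree.

Thus $R_\lambda(t_2t_3)=1$ for all small real $t_2,t_3$, so $R_\lambda=1$. ∎

## 5. Proof of Theorem 1

With $L_u$ as in Lemma 3, define recursively
$$P_\lambda=m_\lambda-\sum_{\mu<\lambda}\frac{L_u(m_\lambda P_\mu)}{N_\mu(u\mathbf t)}P_\mu.$$
Since $N_\mu$ is zero-free on $U$, the coefficients are analytic on $0\le u\le1$. For small $u$ these are the polynomials of Proposition 5. Its identities therefore hold at $u=1$.

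The norms are nonzero, so the form is nondegenerate on the span of the $m_\mu$ with $\mu<\lambda$. This gives uniqueness. Independence of $C$ follows from Lemma 3. Positivity and reality follow from Lemma 2. ∎

## 6. The $q$-Racah case

Put $\rho_i=t_0t^{i-1}$. Cancelling infinite products gives
$$w_m(x):=\frac{w(q^mx)}{w(x)}=\Big(\frac qs\Big)^m\frac{(qx^2)_{2m}}{(x^2)_{2m}}\prod_k\frac{(t_kx)_m}{(qx/t_k)_m},$$
$$g_m(y):=\frac{g(q^my)}{g(y)}=t^{-m}\frac{(qy,ty)_m}{(y,qy/t)_m}.$$
Stokman's weight and normalizing constant are
$$\Delta^{qR}(\nu)=\prod_iw_{\nu_i}(\rho_i)\prod_{i<j}g_{\nu_i+\nu_j}(\rho_i\rho_j)\,g_{\nu_j-\nu_i}(\rho_j/\rho_i),$$
$$K_n=\prod_i\frac{(\rho_i^{-2})_\infty}{(q)_\infty\prod_{k=1}^3(t_k\rho_i^{\pm1})_\infty}\prod_{i<j}\frac{(\rho_j^{\pm1}/\rho_i)_\infty}{(t\rho_j^{\pm1}/\rho_i)_\infty}.$$
For generic parameters, Theorem 1 gives $P_\lambda=\prod_{\mu<\lambda}\frac{D-E_\mu}{E_\lambda-E_\mu}\,m_\lambda$. This defines $P_\lambda$ as a rational function of the parameters.

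**Theorem 6** ([S, Theorem 4.3]). *Let $t_3=t^{1-n}q^{-N}/t_0$ and $\lambda_1,\mu_1\le N$. Then, in $\mathbb C(t_0,t_1,t_2,t)$,*
$$\sum_{0\le\nu_1\le\dots\le\nu_n\le N}(P_\lambda P_\mu)(\rho q^\nu)\,\Delta^{qR}(\nu)=\delta_{\lambda\mu}\,N_\lambda/K_n.$$
*The common pole of $N_\lambda$ and $K_n$ is cancelled before specializing $t_3$.*

*Proof.* Take generic positive $t,t_0,t_1,t_2$ with $t<1$, $t_0t^{n-1}q^N>1$ and $t_1,t_2$ small. Let $t_3$ approach $t^{1-n}q^{-N}/t_0<1$ through nonreal values, so that $\mathbf t\in U_0$.

By (3), $\Delta^*(\rho)=K_n$. By genericity, no factor in the finite products above vanishes, so $\Delta^*(\rho q^\nu)=K_n\Delta^{qR}(\nu)$.

Divide $M(P_\lambda P_\mu)=\delta_{\lambda\mu}N_\lambda$ by $K_n$, which tends to infinity. The integrals in (1) stay bounded. The mass $\Delta^*(\omega)$ depends on $t_3$ only through $\prod_i(t_3\omega_i^{\pm1})_\infty^{-1}$. This is unbounded exactly when $\omega$ has $n$ points and $\nu_n\le N$. Only these terms survive, and they give the stated sum.

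Both sides are meromorphic in $(t_0,t_1,t_2,t)$ and agree on a dense subset of a real open set. Hence they agree identically. ∎

## 7. The little and big $q$-Jacobi cases

Put
$$[x]=|(x)_\infty^*|,\qquad \theta(x)=[x][q/x],\qquad h(y)=|1-y|\,\frac{[qy/t]}{[ty]}.$$
For every $x\ne0$, including the powers of $q$,
$$\theta(qx)=\theta(1/x)=\theta(x)/|x|,\qquad\theta(1)=(q)_\infty^2.\tag{9}$$

**Little case.** Let $0<a<1/q$ and $b<1/q$. Set
$$\mathbf t=(1/\eta,\,-aq^{1/2},\,qb\eta,\,-q^{1/2}),\qquad q^\gamma=qa,\qquad v(x)=\frac{(qx)_\infty}{(qbx)_\infty}.$$
There is one base point $\xi=(1,t,\dots,t^{n-1})$, with constant $\kappa_\xi=1$. Put $b_i=(aq^{\lambda_i}t^{2(n-i)})^{\lambda_i}$.

**Big case.** Let $c,d>0$. Assume that $-c/(dq)<a<1/q$ and $-d/(cq)<b<1/q$, or that $a=c\zeta$, $b=-d\bar\zeta$ with $\zeta\notin\mathbb R$. Set
$$\mathbf t=(c/\eta,\,-d/\eta,\,qa\eta/c,\,-qb\eta/d),\qquad\gamma=1,\qquad v(x)=\frac{(qx/c,-qx/d)_\infty}{(qax/c,-qbx/d)_\infty}.$$
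For each $0\le l\le n$ there is a base point $\xi=(c,\dots,ct^{l-1},-d,\dots,-dt^{n-l-1})$, with
$$\kappa_\xi^{-1}=\prod_{i=1}^l\theta(-t^{1-i}d/c)\prod_{j=1}^{n-l}\theta(-t^{l+1-j}c/d).$$
Put $b_i=(cd\,t^{n-i})^{\lambda_i}q^{\binom{\lambda_i}2}/(-qady_i/c,-qbcy_i/d)_\infty$.

In both cases $\gamma>0$, $s=q^2ab$, and $\mathbf t\in V_{AW}$ for small $\eta>0$. On symmetric polynomials define
$$\mathcal J(f)=(1-q)^n\sum_\xi\kappa_\xi\sum_{x=\xi q^\nu}f(x)\prod_i\Big(\frac{x_i}{\xi_i}\Big)^{\gamma+2\tau(n-i)}v(x_i)\prod_{i<j}h(x_j/x_i).$$
Here $\nu\in\mathbb N_0^n$ is weakly increasing along the positive entries of $\xi$, and separately along the negative entries. Let $\tilde m_\lambda$ be the ordinary symmetric monomials. Let $\tilde P_\lambda=\tilde m_\lambda+\text{l.t.}$ be $\mathcal J$-orthogonal to all lower $\tilde m_\mu$.

**Theorem 7** ([S, Theorems 6.4 and 7.5]). *There is a sequence $\eta\downarrow0$ along which $\eta^{|\lambda|}P_\lambda(x/\eta)\to\tilde P_\lambda(x)$ for all $\lambda$. Moreover,*
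$$\mathcal J(\tilde P_\lambda\tilde P_\mu)=\delta_{\lambda\mu}\,(1-q)^n(q)_\infty^{2n}\,\Phi_\lambda(q^2ab)\prod_i\frac{b_i}{(qay_i,qby_i)_\infty}.\tag{10}$$

The appendix checks that these normalizations agree with [S].

*Proof.* Call $t_k$ *large* if it tends to infinity. Let $\eta$ run through $\eta_0q^j$, $j\to\infty$, with $\eta_0$ chosen so that no large $|t_k|$ lies in $t^{\mathbb Z}q^{\mathbb Z}$.

Call a variable in (1) *far* if it belongs to the string of a large parameter, and *near* otherwise. Far variables lie in finitely many fixed cosets of $q^{\mathbb Z}$ and satisfy $1<|z|=O(1/\eta)$. Near variables lie on $T$ or in a fixed finite set. Since the weights are positive, we may take absolute values factor by factor.

**Step 1: factorization.** Define
$$\Theta_1(z)=\frac{\theta(z^2)}{\theta(t_0z)\theta(t_0/z)\theta(t_1z)\theta(t_1/z)},\qquad\Theta_2(y)=\frac{\theta(y)}{\theta(ty)},$$
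with $\theta(t_1/z)$ replaced by $\theta(t_3z)$ in the little case. Directly from the definitions, for far $z$ and for $y\ne1$,
$$|w^*(z)|=\Theta_1(z)\,v(\eta z)\,\varepsilon(z),\qquad |g^*(y)|=\Theta_2(y)\,h(1/y).\tag{11}$$
Here
$$\varepsilon(z)=(1-z^{-2})\frac{[q/(t_0z)]\,[q/(t_1z)]}{[t_2/z]\,[t_3/z]},$$
with an extra factor $[q/(t_3z)]/[t_1/z]$ in the little case. Both $v(\eta z)$ and $\varepsilon(z)$ are uniformly bounded for far $z$, and $\varepsilon(x/\eta)\to1$ for fixed $x$. By (9),
$$\Theta_1(qz)=q^\gamma\Theta_1(z),\qquad\Theta_2(qy)=t\,\Theta_2(y).\tag{12}$$

**Step 2: the limit of one mass.** Put
$$\Theta(z)=\prod_i\Theta_1(z_i)\prod_{i<j}\Theta_2(z_iz_j)\Theta_2(z_i/z_j).$$
For fixed $x=\xi q^\nu$, equations (11) and (12) give
$$\Delta^*(x/\eta)\sim\Theta(\xi/\eta)\prod_i(x_i/\xi_i)^{\gamma+2\tau(n-i)}v(x_i)\prod_{i<j}h(x_j/x_i).$$

The constant $\Theta(\xi/\eta)$ telescopes. Multiplying $\Theta_1(z)$ by its pair factors with earlier points $t_k,\dots,t^{m-1}t_k$ replaces $t_k$ by $t^mt_k$ in $\theta(t_kz)\theta(t_k/z)$. At the next point $z=t^mt_k$, this product is $\theta(z^2)\theta(1)$. Hence
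$$\Theta(\xi/\eta)=\frac{\kappa_\xi}{(q)_\infty^{2n}\prod_X\prod_{i=1}^n\theta(Xt^{i-1})},$$
where $X$ runs over $t_0t_1,t_0t_3$ in the little case, and $X=t_0t_1$ in the big case. Each $X$ tends to $-\infty$. Set
$$Z=(1-q)^n(q)_\infty^{2n}\prod_X\prod_{i=1}^n(Xt^{i-1})_\infty.$$
Then $Z\,\Theta(\xi/\eta)\to(1-q)^n\kappa_\xi$. So $Z\Delta^*(x/\eta)$ tends to the weight of $x$ in $\mathcal J$.

**Step 3: a majorant.** Let $A=\prod_{t_k\text{ large}}\theta(t_k)^{-2}$. By (9), for large $t_k$ the quotient $\theta(t_kz)\theta(t_k/z)/\theta(t_k)^2$ is independent of $\eta$. Together with (12), this gives $\Theta_1(z)\asymp A|z|^\gamma$ for far $z$, where $\asymp$ means that the ratio lies between positive constants. Similarly, $\Theta_2(y)\asymp|y|^\tau$ on each coset of $q^{\mathbb Z}$. Step 2 therefore gives
$$Z\asymp A^{-n}\eta^{n\gamma+n(n-1)\tau}.$$

The factors of a weight in (1) are bounded as follows.

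- A far variable contributes $O(A|z|^\gamma)$, by (11).
- For a near variable, the factors of $w$ depending on $\eta$ equal $(1+o(1))\prod_{t_k\text{ large}}\theta(t_kz^{\pm1})^{-1}$. This is $O(A)$ by the choice of $\eta_0$.
- The remaining factors involving only near variables form a weight of type (1), with the moving parameters replaced by $0$. It is independent of $\eta$ and bounded, by Lemma 2.
- Consider a pair $z,z'$ with $z$ far. The arguments $y$ of $g$ lie in the $q^{\mathbb Z}$-orbits of finitely many points and circles, and no factor vanishes on those circles. By (11), (12), $h(0)=1$ and $g(y)=g(1/y)$, we have $|g^*(y)|=O(\max(|y|,1/|y|)^\tau)$. The pair thus contributes $O(\max(|z|,|z'|)^{2\tau})=O(\eta^{-2\tau})$.

Consequently, if the far variables are $x_1/\eta,\dots,x_r/\eta$, then $Z$ times the weight is
$$O\big(\eta^{(n-r)\gamma}\,|x_1\cdots x_r|^\gamma\big).$$
The $x_i$ run through finitely many decreasing geometric progressions, so this bound is summable. The total contribution of the terms with $r<n$ tends to $0$.

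**Step 4: conclusion.** The functions $\eta^{|\lambda|}m_\lambda$ are uniformly bounded on the support of $M$, and $\eta^{|\lambda|}m_\lambda(x/\eta)\to\tilde m_\lambda(x)$. By dominated convergence, the sum $\mathcal J$ converges absolutely and
$$Z\,\eta^{|\lambda|+|\mu|}M(m_\lambda m_\mu)\to\mathcal J(\tilde m_\lambda\tilde m_\mu).$$
The limit form is positive definite, because its weights are positive and no nonzero polynomial vanishes on its support.

Orthogonalization depends continuously on a positive definite Gram matrix. So the polynomials converge as stated, and Theorem 1 gives
$$\mathcal J(\tilde P_\lambda\tilde P_\mu)=\delta_{\lambda\mu}\lim Z\eta^{2|\lambda|}N_\lambda.$$
Every product $t_kt_l$ other than the $X$'s is constant or tends to $0$. For the $X$'s,
$$\frac{(Xt^{n-i})_\infty}{(Xy_i)_\infty}=(Xt^{n-i})_{\lambda_i}\sim(-Xt^{n-i})^{\lambda_i}q^{\binom{\lambda_i}2}.$$
Substituting gives (10). ∎

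## Appendix: the $q$-Jacobi normalizations in [S]

Stokman's $\epsilon$ is given by $\eta=q^{-1/2}\epsilon$ in the little case and $\eta=(cd/q)^{1/2}\epsilon$ in the big case. Substituting $\Gamma_q(u)=(1-q)^{1-u}(q)_\infty/(q^u)_\infty$ gives
$$\mathcal N^+_{qJ}\mathcal N^-_{qJ}=\frac{(1-q)^n(q)_\infty^{2n}\,\Phi_\lambda(q^2ab)}{\prod_i(qay_i,qby_i)_\infty}.$$
So (10) gives his $\mathcal N^L$ and $\mathcal N^B$.

His interaction factor is $\delta_{qJ}(x)=\prod_{i<j}|x_i|^{2\tau}h(x_j/x_i)$. It remains to compare his constants with $\kappa_\xi/\Pi_\xi$, where $\Pi_\xi=\prod_i|\xi_i|^{\gamma+2\tau(n-i)}$.

In the little case, $\kappa_\xi/\Pi_\xi=t^{-\gamma\binom n2-2\tau\binom n3}$, which is his prefactor.

In the big case, index the base points by $l$. Then $\kappa_0/\Pi_0$ is his $c_B$. With $Y=-d/c$, equation (9) gives
$$\frac{\kappa_l}{\kappa_{l-1}}=\frac{t^{3l-2n-1}}{|Y|}\,\frac{\theta(t^{n-2l}Y)\,\theta(t^{n-2l+1}Y)}{\theta(t^{-l}Y)\,\theta(t^{1-l}Y)},\qquad \frac{\Pi_{l-1}}{\Pi_l}=t^{n-2l+1}|Y|\prod_{j=1-l}^{n-2l}|t^jY|^{2\tau}.$$
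For $x<0$, his function $\Psi_t(x)$ equals $t^{-1}|x|^{2\tau}\theta(tx)/\theta(x/t)$. By telescoping, the product of the two ratios is $\prod_{j=1-l}^{n-2l}\Psi_t(t^jY)$, which is his $c_{B,l}/c_{B,l-1}$. Hence $\kappa_l/\Pi_l=c_{B,l}$ for all $l$.
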